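\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[Expanding viscous shocks]{Time-asymptotic stability of expanding viscous shocks of arbitrary strength for the spherical piston problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the radially symmetric barotropic Navier--Stokes equations outside a piston that expands at constant speed into a gas at rest. We prove that Taylor's self-similar flow, with its shock replaced by a viscous layer, is time-asymptotically stable for every shock strength. In two and three dimensions this covers every piston speed. The initial radius must be large, and the radial perturbation must be small in $H^1$, with a threshold independent of the radius. No zero-mass or decay condition is needed. If the perturbation has a finite weighted norm, it decays at the optimal rate $t^{-1/2}$, and the shift of the shock converges to a constant that does not depend on the data. The proof is a weighted energy estimate, with a dynamical shift, for the Rankine--Hugoniot fluxes. Its main point is to parametrize Taylor's flow by the mean density of the solution itself.
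\end{abstract}

\maketitle

\section{Introduction}

A sphere that expands at constant speed into a gas at rest drives a shock ahead of it. The self-similar solution of this problem, found by Taylor \cite{Taylor}, is one of the basic examples of a curved shock in gas dynamics \cite{CF}. We ask whether it describes the large-time behavior of a viscous gas.

Let $n\ge2$ be the dimension and put $k:=n-1$. Radial motions of a viscous barotropic gas outside the piston $\{|x|\le\kappa t\}\subset\R^n$ satisfy
\begin{equation}\label{eq:NS}
\begin{aligned}
&\rho_t+(\rho u)_r+\frac{k\rho u}{r}=0,\qquad t>T,\quad r>\kappa t,\\
&(\rho u)_t+(\rho u^2+P(\rho))_r+\frac{k\rho u^2}{r}=\mu\Big(u_r+\frac{ku}{r}\Big)_r .
\end{aligned}
\end{equation}
Here $\rho>0$ is the density, $u$ is the radial velocity, and the constant $\mu>0$ is the longitudinal viscosity. After a dilation of $(t,r)$ we may take $\mu=1$. The pressure is any smooth function on $(0,\infty)$ with $P'>0$ and $P''\ge0$, for instance $P(\rho)=\rho^\gamma$ with $\gamma\ge1$. We write
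\[
v:=\frac1\rho,\qquad U:=(v,u),\qquad p(v):=P(1/v),\qquad K(v):=-p'(v),\qquad \cs(v):=v\sqrt{K(v)} .
\]
The sound speed $\cs$ is nonincreasing in $v$, and
\begin{equation}\label{eq:convex}
vp''(v)\ge 2K(v)>0 .
\end{equation}
The initial, boundary and far-field conditions are
\begin{equation}\label{eq:IBC}
U(T,\cdot)=U^{\rm in},\qquad u(t,\kappa t)=\kappa,\qquad \lim_{r\to\infty}U(t,r)=U_+:=(v_+,0),\quad v_+=1/\rho_+>0 .
\end{equation}

For the Euler equations, local shock front solutions and global entropy solutions of the spherical piston problem were constructed in \cite{CCWW}. Global results near Taylor's flow, under additional hypotheses on that flow, were obtained in \cite{HHL} for weak solutions and in \cite{ZYZ} for piecewise smooth solutions.

The viscous theory has mostly concerned planar shocks. It starts with the anti-derivative method of \cite{MN85,G86}, which was adapted to a wall in \cite{MM99}. Using the effective velocity, Vasseur and Yao \cite{VY} and He and Huang \cite{HH} extended this method to barotropic shocks of any amplitude. The method of $a$-contraction with shifts \cite{KV21,KVW23} treats $H^1$ perturbations of weak shocks without anti-derivatives, also on a half-line \cite{HKKL}. On the whole line, orbital stability of strong shocks without a zero-mass condition was proved recently in \cite{MY,WY}. Curved shocks have been justified as vanishing viscosity limits on bounded time intervals, for weak shocks or under a spectral hypothesis \cite{GX,GMWZ}.

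The closest earlier work is the preprint \cite{Piston} on viscous piston-driven spherical shocks. It constructs a viscous approximation for every piston speed and large initial radius. For a fixed \emph{weak} shock, it proves global stability under small localized radial perturbations and shows that they cause no permanent displacement of the shock. To our knowledge, the stability of a viscous spherical shock that is not weak has remained open. The planar theorems do not give it. The geometric terms have size $1/t$, which is not integrable, and the flow behind the shock is compressive, so the usual relative entropy estimate allows polynomial growth. In addition, waves are reflected between the piston and the shock for all time. In this paper we prove stability for every shock strength in the barotropic model.

We now describe the asymptotic profile. Fix a shock speed $\sigma>\cs(v_+)$ and let $s_*:=\rho_+\sigma$. By \eqref{eq:convex} there is a unique state $U_-=(v_-,u_-)$ with $v_-<v_+$ that satisfies the Rankine--Hugoniot conditions
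\begin{equation}\label{eq:RH}
u_-+s_*v_-=\sigma,\qquad p(v_-)-p(v_+)=s_*^2(v_+-v_-),
\end{equation}
and it obeys the Lax condition
\begin{equation}\label{eq:Lax}
K(v_+)<s_*^2<K(v_-).
\end{equation}
Taylor's flow $\bar U(\xi)=(\bar v,\bar u)(\xi)$, with $\xi=r/t$, solves
\begin{equation}\label{eq:Taylor}
\bar v'=\frac{k\bar s\bar u}{\xi(K(\bar v)-\bar s^2)},\qquad
\bar u'=-\frac{kK(\bar v)\bar u}{\xi(K(\bar v)-\bar s^2)},\qquad
\bar s:=\frac{\xi-\bar u}{\bar v},\qquad \bar U(\sigma)=U_- .
\end{equation}
It is defined on $[\kappa,\sigma]$, where the piston speed $\kappa=\kappa(\sigma)$ is determined by $\bar u(\kappa)=\kappa$. The associated Euler solution $U^E$ equals $\bar U(r/t)$ for $r<\sigma t$ and $U_+$ for $r>\sigma t$. The planar viscous shock $U^S=(v^S,u^S)$ joining $U_-$ to $U_+$ is given by
\begin{equation}\label{eq:profile}
s_*(v^S)'=p(v_-)-p(v^S)-s_*^2(v^S-v_-),\qquad u^S=\sigma-s_*v^S,\qquad v^S(0)=\frac{v_-+v_+}{2}.
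\end{equation}
For $X\in\R$ we define the composite wave
\begin{equation}\label{eq:composite}
\cU_X(t,r):=\bar U\big(\min\{r/t,\sigma\}\big)+U^S(r-\sigma t-X)-U_- .
\end{equation}

\subsection{Main Results}
Norms and integrals at time $t$ are taken over $(\kappa t,\infty)$ with respect to $dr$. By a strong solution we mean one with $\inf v>0$, $U-U_+\in C_tH^1$ and $u\in L^2_tH^2$ on bounded time intervals, in the variable $r-\kappa t$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $v_+>0$ and $\sigma>\cs(v_+)$ be arbitrary, and let $\kappa=\kappa(\sigma)$. There are constants $\e_0,T_0,C_0>0$ and $X_\infty\in\R$, depending only on $n,P,v_+,\sigma$, with the following property. Let $T\ge T_0$, and suppose that $u^{\rm in}(\kappa T)=\kappa$ and
\[
e_0:=\|U^{\rm in}-\cU_0(T)\|_{H^1}\le\e_0 .
\]

\noindent{\rm (i)} The problem \eqref{eq:NS}, \eqref{eq:IBC} has a unique global strong solution. There is a shift $X\in C^1([T,\infty))$ with $X(T)=0$ such that
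\[
\mathcal N(t):=\|U(t)-\cU_{X(t)}(t)\|_{H^1}+|\dot X(t)|+t^{-1/2}|X(t)|
\]
satisfies
\begin{equation}\label{eq:main1}
\sup_{t\ge T}\mathcal N(t)\le C_0(e_0+T^{-1/2}),\qquad \lim_{t\to\infty}\mathcal N(t)=0 .
\end{equation}

\noindent{\rm (ii)} Suppose in addition that $e_*:=\|r(U^{\rm in}-\cU_0(T))\|_{H^1}$ is finite, of any size. Then
\begin{equation}\label{eq:main2}
\mathcal N(t)\le C_0\big(t^{-1/2}+e_*t^{-1}\big)\qquad\text{for } t\ge T,
\end{equation}
and
\begin{equation}\label{eq:main3}
\lim_{t\to\infty}X(t)=X_\infty,\qquad \lim_{t\to\infty}\|U(t)-\cU_{X_\infty}(t)\|_{H^1}=0 .
\end{equation}
The rate is optimal: $\|U(t)-\cU_{X(t)}(t)\|_{L^2}$ is not $o(t^{-1/2})$.
\end{theorem}

\begin{remark}
For $n=2,3$, every $\kappa>0$ equals $\kappa(\sigma)$ for some $\sigma$; see Lemma \ref{lem:Taylor}. The condition $T\ge T_0$ says that the initial radius is large compared with the thickness of the shock. We make no claim about non-radial perturbations or heat-conducting gases.
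\end{remark}

\begin{remark}
The theorem gives an inviscid limit that is uniform in time. Take $T=1/\mu$, and let $U^{\rm in}$ be $\cU_0(T)$ with an exponentially small correction near the piston, so that $u^{\rm in}(\kappa T)=\kappa$. Then $U^\mu(t,r):=U(t/\mu,r/\mu)$ solves \eqref{eq:NS} with viscosity $\mu$ for $t\ge1$. By \eqref{eq:main2}, $\sup_{t\ge1}\|U^\mu(t)-U^E(t)\|_{L^2}\le C\sqrt\mu$.
\end{remark}

\subsection{Main ideas of the proof}
In planar flow, the fluxes $u+s_*v$ and $p(v)-s_*(u-v_r)$ are constant on every translate of the viscous shock. They satisfy a system of the same form as the integrated system of \cite{VY,HH}, for which the multiplier $(1,1/K)$ of \cite{MN85} is dissipative at any amplitude. The use of fluxes in place of anti-derivatives goes back to Goodman \cite{G91}; see also \cite{BHLZ}. The effective velocity $u-v_r$ comes from \cite{Kanel,BD}.

The new step is to extend these fluxes from the layer to the piston. We parametrize Taylor's flow by its mean density in the ball of radius $r$, and evaluate it at the mean density of the \emph{actual solution}. The latter vanishes on the piston and is close to $\rho_+$ in the layer, wherever the layer is. Thus the first flux satisfies a Dirichlet condition, and the displacement $X$ never enters the error terms. With a suitable weight, all terms of size $1/t$ behind the shock combine into an explicit quadratic form, which is negative definite for every $\sigma$; see \eqref{eq:form}.

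Ahead of the shock we use increasing weights in the spirit of \cite{G86}. The position of the layer follows an ordinary differential equation, as in \cite{KV21,KVW23}. It is driven by a local mean of the volume perturbation; such a mean also fixes the phase in \cite{WY}. Finally, the critical cubic terms are time derivatives up to harmless errors. This is why $\e_0$ does not depend on $T$.

Section \ref{sec:prelim} collects the properties of the two profiles and introduces the mean density. In Section \ref{sec:apriori} we construct the reference state, the shift and the weight, state the a priori estimate, and deduce the theorem. Section \ref{sec:L2} contains the $L^2$-estimate for the fluxes, and Section \ref{sec:higher} closes the estimate in $H^1$. The limit of the shift is identified in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that depend only on $n,P,v_+,\sigma$, unless stated otherwise.

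\subsection{Taylor's flow and the viscous shock profile}
The following facts are classical. We include a proof for our class of pressure laws.

\begin{lemma}\label{lem:Taylor}
For each $\sigma>\cs(v_+)$ there is $\kappa\in(u_-,\sigma)$ such that \eqref{eq:Taylor} has a smooth solution on a neighborhood of $[\kappa,\sigma]$, with $\bar u>0$, $K(\bar v)>\bar s^2$, $\bar s(\kappa)=0$, and $\bar s>0$ on $(\kappa,\sigma]$. If $n\in\{2,3\}$, the map $\sigma\mapsto\kappa$ is onto $(0,\infty)$.
\end{lemma}

\begin{proof}
We drop the bars and solve \eqref{eq:Taylor} for decreasing $\xi$. As long as $\xi>u$, the velocity increases, $v$ decreases, $\cs$ does not decrease, and $\xi-u$ decreases at a rate larger than one. Hence $q:=\cs-(\xi-u)$ increases from its initial value $q_0$, which is positive by \eqref{eq:Lax}. So $u'$ and $v'/v$ stay bounded, and $\xi-u$ reaches a simple zero $\kappa\in(u_-,\sigma)$. This zero depends continuously on $\sigma$, and $\kappa>u_-\to\infty$ as $\sigma\to\infty$.

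It remains to show that $\kappa\to0$ as $\sigma\downarrow\cs(v_+)$ when $k\le2$. In the rest of this proof the constants are uniform in that limit. With a dot for $-d/d\xi$ and with $\nu:=u/q$, we have
\[
\dot u=A\nu,\qquad \dot q\ge1+\dot u,\qquad A:=\frac{k\cs^2}{\xi(2\cs-q)} .
\]
At the piston $q=\cs$, so $q$ passes through $q_1:=\cs(v_+)/2$. For $q\le q_1$, the inequality $\xi\ge\cs-q$ gives $A\le1+Cq$. Therefore
\[
q\frac{d\nu}{dq}\le\frac{A\nu}{1+A\nu}-\nu\le Cq\nu-\frac{\nu^2}{1+\nu}.
\]
Since $p''>0$, both $q_0$ and $u_-$ are comparable to $v_+-v_-$. Thus $\nu$ is bounded on $[q_0,q_1]$, and $\nu_1:=e^{-Cq}\nu$ satisfies $q\,d\nu_1/dq\le-c\nu_1^2$. The value $u_1$ of $u$ at $q=q_1$ is therefore at most $C/\log(q_1/q_0)$, which tends to zero. For $q\ge q_1$ we have $\xi\dot u/u\le k\cs/q\le k(1+\sigma/q_1)\le C$. Hence $\kappa=u(\kappa)\le u_1(\sigma/\kappa)^C$, and $\kappa\to0$.
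\end{proof}

The right-hand side of the first equation in \eqref{eq:profile} is positive on $(v_-,v_+)$ and has simple zeros at $v_\pm$. Consequently $h:=(v^S)'$ is positive, decays exponentially at both ends, and satisfies
\begin{equation}\label{eq:h}
s_*h'=(K(v^S)-s_*^2)h,\qquad |U^S-U_-|\le Ch\ \text{ on }(-\infty,1],\qquad |U^S-U_+|\le Ch\ \text{ on }[0,\infty).
\end{equation}

\subsection{Mean density and effective velocity}
Let $D:=\pa_t+u\pa_r$. The system \eqref{eq:NS} and its differentiated mass equation give
\begin{equation}\label{eq:vu}
\begin{gathered}
Dv=vu_r+\frac{kvu}{r},\qquad Du=vK(v)v_r+vu_{rr}+kv\Big(\frac ur\Big)_r,\\
D(u-v_r)=vK(v)v_r-\frac{kuv_r}{r}.
\end{gathered}
\end{equation}
Since the boundary moves with the gas,
\begin{equation}\label{eq:transport}
\frac{d}{dt}\int\rho f\,dr=\int\rho\Big(Df-\frac{ku}{r}f\Big)dr .
\end{equation}
We define the mean density $\theta$, and record its derivatives:
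\begin{equation}\label{eq:theta}
\theta(t,r):=\frac{n}{r^n}\int_{\kappa t}^r\rho(t,x)x^k\,dx,\qquad \theta_r=\frac{n(\rho-\theta)}{r},\qquad D\theta=-\frac{nu\theta}{r}.
\end{equation}

For Taylor's flow, $(\xi^k\bar s)'=n\xi^k/\bar v$. Its mean density is therefore $\bar\theta(\xi)=\bar s/\xi$, and $\bar\theta'=n\bar u/(\xi^2\bar v)>0$. Thus $\bar\theta$ increases from $\bar\theta(\kappa)=0$ to $\bar\theta(\sigma)=\rho_+$. Let $\hat\xi(\theta)$ be the inverse function, and put
\[
\hat U=(\hat v,\hat u):=\bar U\circ\hat\xi,\qquad \hat s:=\bar s\circ\hat\xi .
\]
For some $\eta>0$ these functions are smooth on $[0,\rho_++\eta]$, with $K(\hat v)-\hat s^2\ge c$ and $c\le\hat v<v_-+\frac14(v_+-v_-)$. We extend them to smooth functions on $[0,\infty)$ that are constant for large $\theta$, keeping the bounds on $\hat v$. On $[0,\rho_++\eta]$, with $'=d/d\theta$, the equations \eqref{eq:Taylor} become
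\begin{equation}\label{eq:hat}
\begin{gathered}
\hat s=\theta\hat\xi,\qquad \hat u+\hat s\hat v=\hat\xi,\qquad \hat\xi'=\frac{\hat\xi^2\hat v}{n\hat u},\qquad \frac{n\hat u\hat s'}{\hat\xi}=\hat\xi+k\hat u,\\
\hat u'+\hat s\hat v'=-\frac kn\hat\xi\hat v,\qquad p(\hat v)'=\hat s\hat u' .
\end{gathered}
\end{equation}

\section{A Priori Estimates and Proof of Theorem \ref{thm:main}}\label{sec:apriori}

\subsection{Local existence of solutions}
In Lagrangian coordinates the piston is a fixed boundary away from the origin. The usual iteration for one-dimensional and exterior radial flows (see, for example, \cite{Jiang}) gives the following statement.

\begin{proposition}\label{prop:local}
Let $T\ge1$, $U^{\rm in}-U_+\in H^1$, $\inf v^{\rm in}>0$ and $u^{\rm in}(\kappa T)=\kappa$. Then \eqref{eq:NS}, \eqref{eq:IBC} has a unique strong solution on an interval $[T,T+\tau]$. The length $\tau>0$ depends only on upper bounds for $T$, $\|U^{\rm in}-U_+\|_{H^1}$ and $1/\inf v^{\rm in}$.
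\end{proposition}

For a strong solution, the three material derivatives in \eqref{eq:vu} belong to $L^2_tL^2$, and $u_r\in L^2_tL^\infty$. This regularity justifies the energy identities below.

\subsection{Construction of the reference state, shift and weight}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and let $\zeta:=-\chi'$. For a shift $X(t)$, put
\[
Y:=\sigma t+X,\qquad z:=r-Y,\qquad \Theta:=\rho_++\chi(z)(\theta-\rho_+).
\]
From now on $U^S$ and $h$ are evaluated at $z$, all hatted functions are evaluated at $\Theta$, and $s:=\hat s(\Theta)$. The reference state $\tilde U=(\tilde v,\tilde u)$ and the perturbation are
\begin{equation}\label{eq:ref}
\tilde v:=\hat v+v^S-v_-,\qquad \tilde u:=\hat u-s(v^S-v_-),\qquad W=(\phi,\psi):=U-\tilde U .
\end{equation}
We abbreviate $\tilde K:=K(\tilde v)$ and $\hat K:=K(\hat v)$. Note that $\tilde U=U^S$ for $z\ge1$, and that
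\begin{equation}\label{eq:bc}
s=0\quad\text{and}\quad\psi=0\qquad\text{at } r=\kappa t .
\end{equation}
The shift is defined by
\begin{equation}\label{eq:X}
\dot X=-\int\zeta(z)\phi\,dr,\qquad X(T)=0 .
\end{equation}
For a given strong solution, the right-hand side is continuous in $t$ and locally Lipschitz in $X$. So \eqref{eq:X} has a unique $C^1$ solution as long as $Y>\kappa t$.

We call a positive function $\omega\in C^1((0,\infty))$ \emph{admissible} if $0\le r\omega'(r)\le2\omega(r)$. Then $\omega(r)\le\omega(\ell r)\le\ell^2\omega(r)$ for $\ell\ge1$. Choose $L\ge1$ so large that
\begin{equation}\label{eq:L}
K(v^S(L))<s_*^2<K(v^S(-L)),\qquad \tilde K-s^2\ge c\quad\text{if } z\le-L\text{ and }\Theta\le\rho_++\eta .
\end{equation}
The weight in the main energy estimate is
\begin{equation}\label{eq:a}
a:=b\,\exp\Big(\gamma_0\big(1-\chi(z-L)\big)+N\frac{z_+}{r}\Big),\qquad b:=\hat\xi^{\,k}\,\omega(r/\hat\xi),
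\end{equation}
where $z_+=\max\{z,0\}$. The small constant $\gamma_0$ and the large constant $N$ are fixed in Section \ref{sec:L2}. We have $c\,\omega(r)\le a\le Ce^{Nz_+/r}\omega(r)$.

We also need the normalized excess mass
\begin{equation}\label{eq:y}
y(t):=\frac1{t^n}\Big(\int_{\kappa t}^\infty\rho\,\chi(z/Y)r^k\,dr-\rho_+\int_0^\infty\chi(z/Y)r^k\,dr\Big).
\end{equation}

\subsection{A priori energy estimates}
Inside an integral over $r$, $\omega$ means $\omega(r)$. Let $\lambda:=h+1/r$ and
\[
\begin{aligned}
E_\omega(t)&:=\int\omega\big(|W|^2+|W_r|^2\big)dr+t\,\omega(t)y^2,\\
\cD_\omega(t)&:=\int\omega\big(\lambda|W|^2+|W_r|^2+\psi_{rr}^2\big)dr+\omega(t)y^2 .
\end{aligned}
\]
We write $E_1$ when $\omega\equiv1$.

\begin{proposition}\label{prop:apriori}
There are $\e,C>0$ with the following property. Let $U$ be a strong solution on $[T,T']$, with shift \eqref{eq:X}, such that
\begin{equation}\label{eq:assume}
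T\ge\e^{-2},\qquad \sup_{T\le t\le T'}E_1(t)\le\e^2 .
\end{equation}
Then, for every admissible $\omega$ and all $t\in[T,T']$,
\begin{equation}\label{eq:apriori}
E_\omega(t)+\int_T^t\cD_\omega\,d\tau\le C\Big(E_\omega(T)+\frac{\omega(T)}{T}+\int_T^t\frac{\omega(\tau)}{\tau^2}d\tau\Big).
\end{equation}
\end{proposition}

We first record some direct consequences of \eqref{eq:assume}. Define
\[
\delta(t):=|\theta(t,Y)-\rho_+|+\frac1t,\qquad J(t):=\frac1t\int_Y^{2Y}|U-U_+|\,dr,
\]
and the error sizes
\begin{equation}\label{eq:g}
\begin{gathered}
g_0:=\Big(\delta h+\frac1t\Big)\one_{z\le1},\qquad g_1:=\delta(1+|z|)h+\frac1{t^2}\one_{z\le1},\\
\cR:=g_1+\e\lambda|W|+\e\lambda^{1/2}|W_r| .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:basic}
Assume \eqref{eq:assume} with $\e$ small. Then $|W|+|\dot X|+|X|/t+r^{-1/2}\le C\e$, and
\begin{gather}
\delta\le C\Big(|y|+J+\frac1t\Big),\qquad \Big|\dot y+\frac{ny}{t}\Big|\le\frac{CJ}{t},\qquad J\le C\Big(\frac1t+\frac{\|W\|_{L^2(Y,2Y)}}{\sqrt t}\Big),\label{eq:delta}\\
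\delta\le C\e t^{-1/2},\qquad 0\le\Theta\le\rho_++C\delta,\qquad |\Theta-\rho_+|\le C\Big(\delta+\frac{|z|}{t}\Big)\one_{z\le1},\label{eq:Theta}\\
g_0\le C\min\{\lambda,\e\lambda^{1/2}\},\qquad h|\Theta-\rho_+|\le C\min\{\e\lambda,g_1\},\qquad \lambda g_0\le Cg_1,\label{eq:gsmall}\\
|\Theta_r|+|D\Theta|\le Cg_0,\qquad |\Theta_{rr}|+|D(\Theta_r)|+\Big(g_0+\frac1r\Big)|U_r|\le C\cR .\label{eq:dTheta}
\end{gather}
Moreover, for admissible $\omega$,
\begin{equation}\label{eq:gint}
\int\omega\Big(\lambda g_0^2+\frac{g_1^2}{\lambda}\Big)dr\le C\omega(t)\delta^2,\qquad \int\omega g_0^2\,dr\le C\frac{\omega(t)}{t}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Sobolev's inequality and \eqref{eq:X}. In particular, $v$ stays in a fixed compact subset of $(0,\infty)$. By \eqref{eq:theta}, \eqref{eq:y} and conservation of mass,
\[
\begin{aligned}
\frac{Y^n}{n}\big(\theta(t,Y)-\rho_+\big)&=t^ny-\int_Y^{2Y}(\rho-\rho_+)\chi(z/Y)r^k\,dr,\\
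\frac{d}{dt}(t^ny)&=\int_Y^{2Y}\chi'(z/Y)\Big(\frac{\rho u}{Y}-(\rho-\rho_+)\frac{r\dot Y}{Y^2}\Big)r^k\,dr .
\end{aligned}
\]
Since $|U-U_+|\le|W|+Ch$ for $z\ge0$, we obtain \eqref{eq:delta}, and then $\delta\le C\e t^{-1/2}$.

For $z\le0$ we have $\tilde v\le v_+-\frac14(v_+-v_-)$, hence $\rho\ge\rho_++c$. So $\theta_r>0$ at every point of this region where $\theta<\rho_++c$. Starting from $r=Y$ and moving to the left, we conclude that $\theta\le\theta(t,Y)$ for $z\le0$. Together with $|\theta_r|\le C/t$, this proves \eqref{eq:Theta}. In particular the identities \eqref{eq:hat} hold at $\Theta$.

The bounds \eqref{eq:gsmall} follow from \eqref{eq:Theta} and from $|z|h/t\le t^{-1/2}h+t^{-3/2}z^2h$. By \eqref{eq:theta},
\[
|\theta_r|+|D\theta|\le \frac Ct,\qquad |\theta_{rr}|+|D(\theta_r)|\le C\Big(\frac{|U_r|}{t}+\frac1{t^2}\Big).
\]
Derivatives of $\chi(z)$ are supported in $0\le z\le1$, where $|\theta-\rho_+|\le C\delta$ and $h\ge c$. This gives the first bound in \eqref{eq:dTheta}, then $|U_r|\le|W_r|+C(h+g_0)$, and then the second bound. Finally, \eqref{eq:gint} follows from $\omega(r)\le C\omega(t)(1+z_+^2)$ and the exponential decay of $h$.
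\end{proof}

The reference state depends on the solution. The next lemma compares it with the explicit wave \eqref{eq:composite}.

\begin{lemma}\label{lem:compare}
{\rm (a)} If $e_0+1/T$ is small, then for every admissible $\omega$,
\[
E_\omega(T)\le C\int\omega\big(|U^{\rm in}-\cU_0(T)|^2+|\pa_r(U^{\rm in}-\cU_0(T))|^2\big)dr+C\frac{\omega(T)}{T}.
\]
{\rm (b)} Under \eqref{eq:assume}, the function $\tilde U-\cU_{X(t)}$ vanishes for $r\ge2\sigma t$, and
\[
\|\tilde U-\cU_{X(t)}\|_{H^1}^2+\frac{X^2}{t}\le C\Big(E_1+\frac1t\Big).
\]
\end{lemma}

\begin{proof}
Suppose that, at some time $t$ and for a small number $d\ge1/t$,
\begin{equation}\label{eq:d}
\delta+\frac{|X|}{t}+\sup_r\big|\hat\xi-\min\{r/t,\sigma\}\big|\le Cd .
\end{equation}
The difference
\[
\tilde U-\cU_X=\bar U(\hat\xi)-\bar U(\min\{r/t,\sigma\})-\big(0,(s-s_*)(v^S-v_-)\big)
\]
then vanishes for $r\ge2\sigma t$ and is $O(d)$. Since $|\theta_r|\le C/t$, its derivative is $O(1/t+\delta(1+|z|)h)$. Its squared $H^1$ norm is therefore at most $Ctd^2$.

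(a) Let $d:=T^{-1}+T^{-1/2}\|U^{\rm in}-\cU_0(T)\|_{L^2(\kappa T,2\sigma T)}$. Since $\bar\theta(r/T)$ is the mean density of $U^E(T)$, the definitions give $|\theta-\bar\theta(r/T)|\le Cd$ for $r\le\sigma T$, and $|y(T)|\le Cd$. So \eqref{eq:d} holds at $t=T$, and (a) follows.

(b) Let $d:=t^{-1}+t^{-1/2}E_1^{1/2}$. Then $\delta\le Cd$ by \eqref{eq:delta}. For $z\le0$, \eqref{eq:theta} and \eqref{eq:hat} give
\begin{equation}\label{eq:logxi}
r\,\pa_r\log\hat\xi=1+O(|W|+h),\qquad r\,D\log\hat\xi=\hat u-\hat\xi+O(|W|+h).
\end{equation}
Thus $\pa_r(r/\hat\xi)=O(|W|+h)$. At the piston, $r/\hat\xi=t$. Integration gives $|\hat\xi-r/t|\le Cd$ for $z\le0$. At $r=Y$ we have $|\hat\xi-\sigma|\le C\delta$, so $|X|\le Ctd$. Together with \eqref{eq:Theta}, this proves \eqref{eq:d}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\omega\equiv1$. As long as \eqref{eq:assume} holds, Proposition \ref{prop:apriori} and Lemma \ref{lem:compare}(a) give $E_1(t)\le C(e_0^2+1/T)$. This is at most $\e^2/2$ if $\e_0$ is small and $T_0$ is large. By continuity and Proposition \ref{prop:local}, the solution and the shift are global, and \eqref{eq:assume} holds for all times. By Lemma \ref{lem:compare}(b) and \eqref{eq:X}, for every admissible $\omega$,
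\begin{equation}\label{eq:N}
\mathcal N(t)^2\le C\Big(E_1(t)+\frac1t\Big)\le C\Big(\frac{E_\omega(t)}{\omega(t)}+\frac1t\Big).
\end{equation}
This proves the bound in \eqref{eq:main1}.

Since $U^{\rm in}-\cU_0(T)\in H^1$, there is an admissible $\omega$ that tends to infinity so slowly that $E_\omega(T)<\infty$ and $\omega(r)\le C\sqrt r$ for $r\ge1$. For this weight, $E_\omega$ is bounded by \eqref{eq:apriori}. Hence $\mathcal N(t)\to0$, which completes (i).

In case (ii) we take $\omega(r)=r^2$. Then \eqref{eq:apriori} and \eqref{eq:N} give \eqref{eq:main2}. Since $\omega(t)\dot X^2\le C\cD_\omega$, we also obtain
\begin{equation}\label{eq:weighted}
\int r^2|U-\cU_{X(t)}|^2\,dr+tX(t)^2+\int_T^t\tau^2\dot X^2\,d\tau\le C(e_*^2+t).
\end{equation}
Appendix \ref{sec:app} derives \eqref{eq:main3} and the optimality of the rate from \eqref{eq:weighted}. \qed

\medskip

The next two sections prove Proposition \ref{prop:apriori}. It is enough to treat bounded $\omega$, with constants independent of $\omega$, because the weights $\omega/(1+\omega/j)$ are admissible and increase to $\omega$ as $j\to\infty$. We assume \eqref{eq:assume} throughout and write
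\[
E:=E_\omega,\qquad \cD:=\cD_\omega,\qquad S:=\omega(t)/t^2 .
\]
By \eqref{eq:X} and \eqref{eq:delta},
\begin{equation}\label{eq:XD}
\omega(t)\dot X^2\le C\int\omega\lambda|W|^2dr,\qquad \omega(t)\delta^2\le C(\cD+S).
\end{equation}

\section{\texorpdfstring{$L^2$}{L2}-Energy Estimates for the Fluxes}\label{sec:L2}

Define the fluxes $F=(F_1,F_2)$ and their energy density by
\begin{equation}\label{eq:F}
F_1:=u+sv-\hat\xi,\qquad F_2:=p(v)-p(\hat v)-s(u-v_r-\hat u),\qquad H:=\frac12\Big(F_1^2+\frac{F_2^2}{\tilde K}\Big).
\end{equation}
The corresponding good terms are
\[
\cG:=\int\omega\big(F_{1,r}^2+\lambda|F|^2\big)dr,\qquad \cG_+:=\int_{z>0}\frac{\omega}{r}|F|^2dr .
\]
This section is devoted to the following estimate.

\begin{lemma}\label{lem:L2}
For suitable constants $\gamma_0,N,C_1>0$ and all small $\e$, there is a function $\mathcal C(t)$ with $|\mathcal C|\le C\e E$ such that
\[
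\cE_0:=\int\rho aH\,dr-\mathcal C+C_1t\,\omega(t)y^2
\]
satisfies
\begin{equation}\label{eq:L2}
\frac{d\cE_0}{dt}+c\big(\cG+\omega(t)(\delta^2+y^2)\big)\le CS+C\e\cD .
\end{equation}
\end{lemma}

Until $N$ is fixed, constants that depend on it are denoted by $C_N$, and $\e$ is small depending on $N$.

\subsection{Equations for the fluxes}
We first express $F$ in terms of $W$. By \eqref{eq:hat} and \eqref{eq:ref}, $F_1=\psi+s\phi$ and
\[
F_2=p(v)-p(\tilde v)-s(\psi-\phi_r)+\big[p(\tilde v)-p(\hat v)+s^2(v^S-v_-)+sh\big]+s\hat v'\Theta_r .
\]
By \eqref{eq:profile}, the bracket is a smooth function of $(\Theta,v^S)$ that vanishes when $\Theta=\rho_+$ and when $v^S=v_-$. It is therefore $O(h|\Theta-\rho_+|)=O(g_0)$. Hence
\begin{gather}
F_1=\psi+s\phi,\qquad F_2=-\tilde K\phi-s\psi+s\phi_r+O(\phi^2+g_0),\label{eq:FW}\\
s\phi_r+(s^2-\tilde K)\phi=F_2+sF_1+O(\phi^2+g_0).\label{eq:ode}
\end{gather}
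In particular $F_1=0$ at the piston. The coefficient $s^2-\tilde K$ equals $s^2-\hat K+O(h)$ for $z\le0$, and $s_*^2-K(v_+)+O(h)$ for $z\ge0$. Therefore
\begin{align}
&\phi=-\frac{F_2+sF_1}{\hat K-s^2}+O\Big(|\phi_r|+\phi^2+h+\frac1t\Big)&&\text{for } z\le0,\label{eq:invminus}\\
&|W|\le C\big(|F|+|\phi_r|+h|\phi|+g_0\big)&&\text{for } z\ge0.\label{eq:invplus}
\end{align}

\begin{lemma}\label{lem:Feq}
The fluxes satisfy
\begin{equation}\label{eq:Feq}
DF_1+v(F_2-F_{1,r})_r=R_1,\qquad DF_2+vK(v)F_{1,r}=R_2 .
\end{equation}
For $z>0$ we have $|R_1|+|R_2|\le C(|F|/r+\cR)$. For $z\le0$,
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&=\frac1r\Big(ks\hat u\phi-(\hat\xi+k\hat u)F_1\Big)+O(\cR),\\
R_2&=-\frac1r\Big(k\hat K(\hat u\phi+\hat vF_1)+(\hat\xi+k\hat u)F_2\Big)+O(\cR).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $(V_1,V_2):=U-\hat U$. By \eqref{eq:hat}, the derivative of $F_1$ with respect to $\Theta$ is
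\[
\alpha:=\hat s'V_1+\frac kn\hat\xi\hat v,
\]
and that of $F_2$ is $-\hat s'(V_2-v_r)$. Note that
\[
F_2-F_{1,r}=p(v)-p(\hat v)-sV_2-u_r-\alpha\Theta_r
\]
does not contain $v_r$, and so belongs to $H^1$ for almost every $t$. Inserting \eqref{eq:vu}, we find \eqref{eq:Feq} with
\[
\begin{aligned}
R_1&=\Big[\frac{ksvu}{r}+\alpha D\Theta-v\hat s'V_2\Theta_r\Big]+kv\Big(\frac ur\Big)_r-v(\alpha\Theta_r)_r,\\
R_2&=\Big[-\frac{kK(v)vu}{r}-\hat s'V_2D\Theta+vK(v)\alpha\Theta_r\Big]+\frac{ksuv_r}{r}+\hat s'v_rD\Theta .
\end{aligned}
\]
The terms outside the brackets are $O(\cR)$ by Lemma \ref{lem:basic}.

For $0\le z\le1$ the brackets are $O(\delta)=O(g_1)$. For $z\ge1$, $\Theta$ is constant and $|u|\le|\psi|+Ch$, so they are $O(|W|/r+g_1)$. With \eqref{eq:invplus}, this proves the claim for $z>0$.

For $z\le0$ we have $\Theta=\theta$. By \eqref{eq:theta}, the two brackets multiplied by $r$ are
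\[
\begin{gathered}
ksuV_1-n\hat s'\big(u\theta V_1+(1-\theta v)V_2\big),\\
kK(v)\big(\hat v(\hat u-sV_1)-vu\big)+n\hat s'\big(u\theta V_2+K(v)(1-\theta v)V_1\big).
\end{gathered}
\]
We use $\theta=s/\hat\xi$, $1-\theta\hat v=\hat u/\hat\xi$ and $V_2+sV_1=F_1$. Up to $O(V_1^2+V_2^2)$, these expressions become
\[
ks\hat uV_1-(\hat\xi+k\hat u)F_1,\qquad -k\hat K(\hat uV_1+\hat vF_1)+(\hat\xi+k\hat u)(sV_2+\hat KV_1).
\]
Finally, $(V_1,V_2)=W+O(h)$ and $sV_2+\hat KV_1=-F_2+O(V_1^2+|v_r|)$. This gives \eqref{eq:R}.
\end{proof}

\subsection{Estimates for the quadratic terms}
We apply \eqref{eq:transport} to $aH$, use \eqref{eq:Feq}, and integrate by parts once. There is no boundary term, since $F_1=0$ at the piston. We obtain
\begin{equation}\label{eq:identity}
\frac{d}{dt}\int\rho aH\,dr=\int a\mathcal Q\,dr+I,\qquad I:=-\int a\Big(\frac{K(v)}{\tilde K}-1\Big)F_2F_{1,r}\,dr,
\end{equation}
where
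\[
\begin{aligned}
\mathcal Q:={}&-F_{1,r}^2+\rho\Big(D\log a-\frac{ku}{r}\Big)H+(\log a)_rF_1(F_2-F_{1,r})\\
&+\frac{\rho p''(\tilde v)}{2\tilde K^2}(D\tilde v)F_2^2+\rho\Big(F_1R_1+\frac{F_2R_2}{\tilde K}\Big).
\end{aligned}
\]

\begin{lemma}\label{lem:quadratic}
There are $\gamma_0,N_0>0$ such that, for $N\ge N_0$,
\[
\mathcal Q\le-\frac12F_{1,r}^2-c\Big(hF_2^2+\zeta(z-L)|F|^2+\frac{1+N\one_{z>0}}{r}|F|^2\Big)+C|F|\cR+C_N\e\lambda|F|^2 .
\]
\end{lemma}

\begin{proof}
We split $\log a$ according to \eqref{eq:a}, and write $D\tilde v=(u-\dot Y)h+D\hat v$.

\smallskip
\noindent\textbf{The shock layer.}
We have $u-\dot Y=-s_*v^S+O(\e+|\Theta-\rho_+|)$. By \eqref{eq:gsmall} and $p''>0$, the part $(u-\dot Y)h$ of $D\tilde v$ contributes at most $-chF_2^2+C\e\lambda|F|^2$.

\smallskip
\noindent\textbf{The factor containing $\gamma_0$.}
Its contribution is
\[
\gamma_0\zeta(z-L)\big[\rho(u-\dot Y)H+F_1F_2-F_1F_{1,r}\big].
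\]
On its support, $\rho(u-\dot Y)=-s_*+O(\e)$ and $\tilde K\le K(v^S(L))<s_*^2$. Since $|F_1F_2|\le\tilde K^{1/2}H$, the bracket is at most $-c|F|^2+CF_{1,r}^2$. We fix $\gamma_0$ so small that the contribution is at most $-c\zeta(z-L)|F|^2+\frac14F_{1,r}^2$.

The rest of $(\log a)_r$ is $O(N/r+g_0)=O(N\e\lambda^{1/2})$. Its product with $F_1F_{1,r}$ is at most $\frac14F_{1,r}^2+C_N\e\lambda|F|^2$.

\smallskip
\noindent\textbf{The region $z>0$.}
The factor containing $N$ contributes
\[
\frac Nr\Big[-\rho\Big(\dot Y-\frac{Yu}{r}\Big)H+\frac YrF_1F_2\Big].
\]
Up to $O((\e+h)|F|^2)$, we may replace $\rho(\dot Y-Yu/r)$ by $s_*$ and $\tilde K$ by $K(v_+)$ in the bracket. By \eqref{eq:Lax} and $Y\le r$, the contribution is at most $-cN|F|^2/r+C_N\e\lambda|F|^2$. The remaining terms come from $b$, $ku/r$, $D\hat v$, $R_1$ and $R_2$. They are bounded by $C(|F|^2/r+\e\lambda|F|^2+|F|\cR)$, with $C$ independent of $N$. This proves the lemma for $z>0$ if $N_0$ is large.

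\smallskip
\noindent\textbf{The region $z\le0$.}
Let $\beta\in[0,2]$ be the value of $x\omega'(x)/\omega(x)$ at $x=r/\hat\xi$. From \eqref{eq:logxi} and \eqref{eq:Taylor} we get, up to errors $O(\e\lambda)$,
\[
(\log b)_r=\frac kr,\qquad D\log b-\frac{ku}{r}=\frac{(\beta-k)\hat\xi}{r},\qquad D\hat v=-\frac{ks^2\hat u\hat v}{r(\hat K-s^2)} .
\]
We insert these and \eqref{eq:R}. The term $kF_1F_2/r$ from the weight cancels the term $-kF_1F_2/r$ from $R_2$. Up to $O(\e\lambda|F|^2+|F|\cR)$, what remains is $\mathcal Q_0/(r\hat v)$, where
\[
\mathcal Q_0=(\beta-k)\hat\xi\hat H-2(\hat\xi+k\hat u)\hat H+k\hat u\phi(sF_1-F_2)-\frac{k\hat us^2\hat vp''(\hat v)}{2\hat K^2(\hat K-s^2)}F_2^2
\]
and $\hat H:=\frac12(F_1^2+F_2^2/\hat K)$. By \eqref{eq:invminus} we may replace $\phi(sF_1-F_2)$ by $(F_2^2-s^2F_1^2)/(\hat K-s^2)$, at the cost of another $O(|F|\cR)$ in $\mathcal Q$. Then $\mathcal Q_0$ becomes
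\begin{equation}\label{eq:form}
-(k+2-\beta)\hat\xi\hat H-\frac{k\hat u}{\hat K-s^2}\Big[\hat KF_1^2+\frac{s^2}{\hat K}\Big(\frac{\hat vp''(\hat v)}{2\hat K}-1\Big)F_2^2\Big].
\end{equation}
The bracket is nonnegative by \eqref{eq:convex}. Since $\hat u>0$, $\hat K>s^2$ and $\beta\le2$, the expression \eqref{eq:form} is at most $-k\kappa\hat H\le-c|F|^2$.
\end{proof}

\subsection{Estimate on the cubic term}
To treat $I$ we need the equations for $W$. They are used again in Section \ref{sec:higher}.

\begin{lemma}\label{lem:Weq}
The perturbation satisfies
\begin{equation}\label{eq:Weq}
\begin{gathered}
D\phi-v\psi_r=f_1,\qquad D\psi-vK(v)\phi_r-v\psi_{rr}=f_2,\\
D(\psi-\phi_r)-vK(v)\phi_r=f_3,
\end{gathered}
\end{equation}
where $f_1=(\dot X-F_1)h+O(|W|/r+g_1)$, and $f:=(f_1,f_2,f_3)$ obeys
\begin{equation}\label{eq:f}
\int\frac{\omega}{\lambda}|f|^2dr\le C\Big(\int\omega\lambda|W|^2dr+\omega(t)\delta^2+\e\cD\Big)\le C(\cD+S).
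\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:vu},
\[
\begin{aligned}
f_1&=\frac{kvu}{r}-D\tilde v+v\tilde u_r,\\
f_2&=kv\Big(\frac ur\Big)_r-D\tilde u+vK(v)\tilde v_r+v\tilde u_{rr},\\
f_3&=-\frac{kuv_r}{r}-D\tilde u+vK(v)\tilde v_r+D(\tilde v_r).
\end{aligned}
\]
Write $\tilde U=U^S+(\hat U-U_-)-(0,(s-s_*)(v^S-v_-))$. The contributions of $U^S$ to $f_1,f_2,f_3$ are
\[
(\dot Y-u-s_*v)h,\qquad s_*(u-\dot Y)h+vK(v)h-s_*vh',\qquad (u-\dot Y)(s_*h+h')+vK(v)h .
\]
The first is $(\dot X-F_1)h+O(h|\Theta-\rho_+|)$. By \eqref{eq:h}, the other two vanish when $U=U^S$ and $\dot X=0$, so they are $O(h|\dot X|+h|W|+g_1)$.

Next consider $kvu/r-D\hat v+v\hat u_r$ and $-D\hat u+vK(v)\hat v_r$. For $z\le0$, each is $1/r$ times a smooth function of $(\theta,U)$, and this function vanishes at $U=\hat U(\theta)$ by \eqref{eq:hat}. So both are $O((|W|+h)/r)$. The same bound holds for $z\ge1$, and both are $O(\delta)$ for $0\le z\le1$.

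By Lemma \ref{lem:basic}, all other terms are $O(g_1)$ in $f_1$, and $O(\cR)$ in $f_2$ and $f_3$. Thus $|f|\le C(h|\dot X|+\lambda|W|+\cR)$. Now \eqref{eq:f} follows from \eqref{eq:gint} and \eqref{eq:XD}.
\end{proof}

\begin{lemma}\label{lem:cubic}
There is a function $\mathcal C(t)$ with $|\mathcal C|\le C_N\e E$ and $|I-\frac{d}{dt}\mathcal C|\le C_N\e(\cD+S)$.
\end{lemma}

\begin{proof}
In this proof, $\simeq$ denotes equality up to $C_N\e(\cD+S)$. Since $\omega$ is nondecreasing, $\omega^{1/2}|W|^2\le2\|W\|_{L^2}\|\omega^{1/2}W_r\|_{L^2}$. Hence $\int\omega|W|^6dr\le4\e^4\cD$. With \eqref{eq:gsmall} and \eqref{eq:f}, this gives
\begin{equation}\label{eq:negligible}
\int\omega\Big(|W|^3|W_r|+|W||W_r|^2+\lambda|W|^3+\lambda|W|^2|W_r|+g_0|W||W_r|+g_0^2|W|^2+|W|^2|f|\Big)dr\simeq0 .
\end{equation}
We have $F_{1,r}=\psi_r+s\phi_r+O(g_0|\phi|)$. By \eqref{eq:FW} and \eqref{eq:negligible},
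\[
I\simeq\int\Gamma\phi(\tilde K\phi+s\psi)(\psi_r+s\phi_r)\,dr,\qquad \Gamma:=\frac{aK'(\tilde v)}{\tilde K}.
\]
The coefficient $\Gamma$, and its product with any smooth function of $(\tilde v,s)$, is bounded by $C_N\omega$. Its derivatives $\pa_r$ and $D$ are bounded by $C_N\omega\lambda$. Now
\[
\begin{aligned}
\phi(\tilde K\phi+s\psi)(\psi_r+s\phi_r)={}&\Big(\tilde K-\frac{s^2}{2}\Big)\phi^2\psi_r-\frac s2\psi^2\phi_r\\
&+s\Big[\tilde K\Big(\frac{\phi^3}{3}\Big)_r+\Big(\frac{\phi\psi^2}{2}\Big)_r+s\Big(\frac{\phi^2\psi}{2}\Big)_r\Big].
\end{aligned}
\]
The last group is negligible after integration by parts. It has no boundary term because $s=0$ at the piston. For the first two terms, \eqref{eq:Weq} gives
\[
\begin{aligned}
\phi^2\psi_r&=\rho D(\phi^3/3)-\rho\phi^2f_1,\\
\tilde K\psi^2\phi_r&=\rho D(\psi^3/3)-\psi^2\psi_{rr}-\rho\psi^2f_2+O(|W|^3|\phi_r|).
\end{aligned}
\]
The term $\psi^2\psi_{rr}$ is negligible after integration by parts, by \eqref{eq:bc} and \eqref{eq:negligible}. Using \eqref{eq:transport}, we conclude that $I\simeq\frac{d}{dt}\mathcal C$ with
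\[
\mathcal C:=\frac13\int\rho\Gamma\Big[\Big(\tilde K-\frac{s^2}{2}\Big)\phi^3-\frac{s}{2\tilde K}\psi^3\Big]dr . \qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:L2}}
At every point, $F_1^2\le2\int\zeta(z-L)F_1^2\,dr+C(1+|z|)\|F_{1,r}\|_{L^2}^2$. Therefore
\[
\int\omega hF_1^2\,dr\le C\int\omega\big(\zeta(z-L)F_1^2+F_{1,r}^2\big)dr .
\]
So the negative terms in Lemma \ref{lem:quadratic}, multiplied by $a$ and integrated, are at most $-c\,\cG-cN\cG_+$.

Since $N/r\le CN\e^2$, for small $\e$ the factor $e^{2Nz_+/r}$ grows at less than half the exponential rate at which $h$ decays. As in \eqref{eq:gint}, we get
\[
\int a|F|\cR\,dr\le C\cG^{1/2}\Big(\int\frac\omega\lambda e^{2Nz_+/r}\cR^2dr\Big)^{1/2}\le C\cG^{1/2}\big(\omega(t)\delta^2+C_N\e^2\cD\big)^{1/2},
\]
with $C$ independent of $N$. Combining \eqref{eq:identity} with Lemmas \ref{lem:quadratic} and \ref{lem:cubic} yields
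\begin{equation}\label{eq:pre}
\frac{d}{dt}\Big(\int\rho aH\,dr-\mathcal C\Big)+c\,\cG+cN\cG_+\le C\omega(t)\delta^2+C_N\e(\cD+S).
\end{equation}

It remains to control $\delta$. From \eqref{eq:delta}, \eqref{eq:invplus} and $\delta^2\le C/t$,
\[
\omega(t)\delta^2\le C\big(\omega(t)y^2+\omega(t)J^2+S\big),\qquad \omega(t)J^2\le C(\cG_++S+\e\cD).
\]
Since $(t\omega(t))'\le3\omega(t)$ and $n\ge2$, \eqref{eq:delta} also gives
\[
\frac{d}{dt}\big(t\,\omega(t)y^2\big)\le(3-2n)\omega(t)y^2+C\omega(t)|y|J\le-\frac12\omega(t)y^2+C\omega(t)J^2 .
\]
The constants in these three inequalities do not depend on $N$. We add $C_1$ times the last one to \eqref{eq:pre}, with $C_1$ large enough to absorb $\omega(t)y^2$. We then fix $N$ large enough to absorb $\cG_+$. This proves \eqref{eq:L2}. \qed

\section{Higher order estimates}\label{sec:higher}

The fluxes do not detect a translation of the layer. They also do not control $\phi_r$ near the piston, where $s$ vanishes. We recover both in this section. The constant $N$ is now fixed, and we put
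\[
\mathcal B:=\cG+\omega(t)(\dot X^2+\delta^2).
\]

\begin{lemma}\label{lem:shift}
We have
\begin{gather}
\frac{d}{dt}\big(\omega(t)\dot X^2\big)+c\,\omega(t)\dot X^2\le C\big(\cG+\omega(t)\delta^2+\e\cD\big),\label{eq:shift}\\
\int\omega\lambda|W|^2dr\le C\mathcal B .\label{eq:coercive}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:X} and using \eqref{eq:Weq}, we get
\[
-\ddot X=\int\zeta(z)(\phi_t+\dot Y\phi_r)\,dr=\int\zeta(z)\big(v\psi_r+(\dot Y-u)\phi_r+f_1\big)dr .
\]
On the support of $\zeta$ we have $\dot Y-u=sv+O(\e)$, $\psi_r+s\phi_r=F_{1,r}+O(\delta)$ and $f_1=(\dot X-F_1)h+O(\delta)$. Hence
\[
\Big|\ddot X+\dot X\int\zeta h\,dz\Big|\le C\int\zeta\big(|F_1|+|F_{1,r}|+\e|\phi_r|\big)dr+C\delta .
\]
Since $\int\zeta h\,dz>0$ and $\omega'(t)\le2\e^2\omega(t)$, this implies \eqref{eq:shift}.

For \eqref{eq:coercive}, write \eqref{eq:ode} as
\begin{equation}\label{eq:ode2}
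s\phi_r+B\phi=G,\qquad B=s^2-\tilde K+O(\e),\qquad |G|\le C(|F|+g_0).
\end{equation}
By \eqref{eq:X}, $\phi=-\dot X$ at some point with $0\le z\le1$. On $|z|\le L$ we have $s\ge c$, so Gronwall's inequality gives
\begin{equation}\label{eq:core}
\sup_{|z|\le L}\phi^2\le C\Big(\dot X^2+\int_{|z|\le L}G^2dr\Big).
\end{equation}
By \eqref{eq:L} and \eqref{eq:h}, for $\pm z\ge L$ we have $\pm B\ge c$ and $\pm h'<0$. Since $s\ge0$, it follows that $\pm(s\omega\lambda)_r\le C\omega\lambda/t$ there. We multiply \eqref{eq:ode2} by $\pm\omega\lambda\phi$ and integrate over $\pm z\ge L$. The piston gives no boundary term, by \eqref{eq:bc}. We obtain
\[
\int_{|z|\ge L}\omega\lambda\phi^2dr\le C\int\omega\lambda G^2dr+C\omega(t)\sup_{|z|\le L}\phi^2 .
\]
Now \eqref{eq:coercive} follows from \eqref{eq:core}, \eqref{eq:gint} and $\psi=F_1-s\phi$.
\end{proof}

Since $\lambda$ is bounded, \eqref{eq:f} and \eqref{eq:coercive} give
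\begin{equation}\label{eq:f2}
\int\omega\big(|f|^2+|f||W|\big)dr\le C(\mathcal B+\e\cD).
\end{equation}
Let $\Pi:=\int_{\tilde v}^v(p(\tilde v)-p(x))\,dx$, which is comparable to $\phi^2$, and put
\[
\cE_1:=\int\rho\omega\Big(\frac{(\psi-\phi_r)^2}{2}+\Pi\Big)dr,\qquad \cE_2:=\frac12\int\omega\psi_r^2\,dr .
\]

\begin{lemma}\label{lem:higher}
We have
\begin{align}
\frac{d\cE_1}{dt}+c\int\omega|W_r|^2dr&\le C(\mathcal B+\e\cD),\label{eq:E1}\\
\frac{d\cE_2}{dt}+c\int\omega\psi_{rr}^2\,dr&\le C\int\omega|W_r|^2dr+C(\mathcal B+\e\cD).\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Since $|\tilde v_r|+|D\tilde v|\le C\lambda$, we have
\[
D\Pi=-(p(v)-p(\tilde v))D\phi+O(\lambda\phi^2),\qquad K(v)\phi_r=-(p(v)-p(\tilde v))_r+O(\lambda|\phi|).
\]
The first and third equations of \eqref{eq:Weq} therefore give
\[
\rho D\Big(\frac{(\psi-\phi_r)^2}{2}+\Pi\Big)+K(v)\phi_r^2+\big((p(v)-p(\tilde v))\psi\big)_r=O\big(\lambda|W|^2+|f|(|W|+|\phi_r|)\big).
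\]
We multiply by $\omega$ and use \eqref{eq:transport} and \eqref{eq:bc}. The derivatives of $\omega$ and the term $ku/r$ produce $O(\omega(|W|^2+\phi_r^2)/r)$. By Young's inequality, \eqref{eq:coercive} and \eqref{eq:f2}, we obtain \eqref{eq:E1} with $\phi_r$ in place of $W_r$. Since $\psi_r=F_{1,r}-s\phi_r+O(\lambda|\phi|)$, \eqref{eq:E1} follows.

Next we multiply the second equation of \eqref{eq:Weq} by $-(\omega\psi_r)_r$. The piston moves with the gas and $\psi$ vanishes on it, so
\[
-\int(D\psi)(\omega\psi_r)_r\,dr=\frac{d\cE_2}{dt}+\frac12\int(\omega u_r-\omega'u)\psi_r^2\,dr .
\]
We have $|u_r|\le C+|\psi_r|$ and
\[
\int\omega|\psi_r|^3dr\le\|\psi_r\|_{L^2}\|\omega^{1/2}\psi_r\|_{L^2}\|\omega^{1/2}\psi_r\|_{L^\infty}\le C\e\cD .
\]
Young's inequality and \eqref{eq:f2} now give \eqref{eq:E2}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:apriori}.}
Choose constants $1\gg\eta_1\gg\eta_2\gg\eta_3>0$ in this order, and then $\e$ small. Let
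\[
\cE:=\cE_0+\eta_1\omega(t)\dot X^2+\eta_2\cE_1+\eta_3\cE_2 .
\]
By \eqref{eq:L2}, \eqref{eq:shift}, \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:coercive},
\[
\frac{d\cE}{dt}+c\cD\le CS .
\]
The functional $\cE+\mathcal C$ controls $t\omega(t)y^2$ and the weighted $L^2$ norms of $\psi+s\phi$, $\phi$, $\psi-\phi_r$ and $\psi_r$. Since $|\mathcal C|\le C\e E$, we have $\cE\ge cE$. Conversely, \eqref{eq:FW} and \eqref{eq:gint} give $\cE\le C(E+\omega(t)/t)$. Integration in time proves \eqref{eq:apriori}. \qed

\appendix
\section{Proof of the convergence of the shift}\label{sec:app}

We complete the proof of Theorem \ref{thm:main}(ii). We rescale the deviation from the Euler solution and show that all its limits solve one linear problem, which has only one solution.

\smallskip
\noindent\textbf{Step 1: compactness.}
For large $\ell$, put
\[
U_\ell(t,r):=U(\ell t,\ell r),\qquad X_\ell(t):=X(\ell t),\qquad Z_\ell(t,r):=\ell\,\big(U-\cU_{X(\ell t)}\big)(\ell t,\ell r).
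\]
By \eqref{eq:weighted}, on compact subintervals of $(0,\infty)$ the functions $X_\ell$ are bounded in $H^1$, and the functions $rZ_\ell$ are bounded in $L^\infty_tL^2$. So every sequence $\ell\to\infty$ has a subsequence along which $X_\ell\to X_*$ locally uniformly and $Z_\ell\rightharpoonup Z$ weakly. The limit satisfies
\begin{equation}\label{eq:limitbound}
|X_*(t)|\le C,\qquad \int r^2|Z(t,r)|^2dr\le Ct\qquad\text{for a.e. } t>0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the limit equations.}
Let $G(U)$ be a smooth function and $[G]:=G(U_-)-G(U_+)$. Let $\delta_\sigma$ denote the Dirac mass at $r=\sigma t$. We claim that
\begin{equation}\label{eq:Glimit}
\ell\big(G(U_\ell)-G(U^E)\big)\longrightarrow\langle G\rangle+c_G\,\delta_\sigma,\qquad \langle G\rangle:=G'(U^E)Z+[G]X_*\,\delta_\sigma,
\end{equation}
against continuous functions with compact support in $\{t>0,\ r\ge\kappa t\}$. Here
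\[
c_G:=\int_\R\big(G(U^S(x))-G(U^\sharp(x))\big)dx,\qquad U^\sharp(x):=U_\pm\ \text{ for }\pm x>0 .
\]
To see this, let $V_\ell:=U_\ell-Z_\ell/\ell$ be the rescaled composite wave. It converges boundedly and almost everywhere to $U^E$. Hence
\[
\ell\big(G(U_\ell)-G(V_\ell)\big)=G'(V_\ell)Z_\ell+O(|Z_\ell|^2/\ell)\rightharpoonup G'(U^E)Z .
\]
In the variable $x=\ell(r-\sigma t)$ we have $V_\ell-U^E=U^S(x-X_\ell)-U^\sharp(x)$, which decays exponentially in $x$. By dominated convergence, $\ell(G(V_\ell)-G(U^E))\to([G]X_*+c_G)\delta_\sigma$. This proves \eqref{eq:Glimit}.

The function $U_\ell$ solves \eqref{eq:NS} with viscosity $1/\ell$. We subtract the Euler equations for $U^E$, multiply by $\ell$, and let $\ell\to\infty$. This gives
\begin{equation}\label{eq:limit}
\pa_t\langle\rho\rangle+\pa_r\langle\rho u\rangle+\frac kr\langle\rho u\rangle=\Sigma_1,\qquad
\pa_t\langle\rho u\rangle+\pa_r\langle\rho u^2+P\rangle+\frac kr\langle\rho u^2\rangle=\Sigma_2 .
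\end{equation}
The first equation holds in weak form up to the piston, with zero flux through it. The distributions $\Sigma_1$ and $\Sigma_2-(u^E_r+ku^E/r)_r$ are supported on $r=\sigma t$ and are determined by the constants $c_G$. In particular, $\Sigma_1$ and $\Sigma_2$ do not depend on $T$, on the initial data, or on the subsequence.

\smallskip
\noindent\textbf{Step 3: uniqueness of the limit.}
Let $(Z,X_*)$ now denote the difference of two limits, possibly of different solutions. It satisfies \eqref{eq:limitbound}, and \eqref{eq:limit} with $\Sigma_1=\Sigma_2=0$. We show that it vanishes.

For $r>\sigma t$, $Z$ solves the acoustic system, whose speeds are $\pm\cs(v_+)$. Since $\cs(v_+)<\sigma$, backward characteristic triangles stay in this region and away from $r=0$. On their sections, $Z(t)\to0$ in $L^2$ as $t\to0$, by \eqref{eq:limitbound}. Hence $Z=0$ for $r>\sigma t$.

The homogeneous equations and \eqref{eq:limitbound} are invariant under $(Z,X_*)\mapsto(\ell Z(\ell\,\cdot,\ell\,\cdot),X_*(\ell\,\cdot))$. After mollifying in $\log\ell$, we may assume that $X_*$ is smooth and that all $(t\pa_t+r\pa_r)^jZ$ are locally square integrable. The rays $r=\xi t$ with $\xi\in[\kappa,\sigma]$ are noncharacteristic, since $|\xi-\bar u|<\cs(\bar v)$. The equations then show that $Z$ is smooth on the sector $\{t>0,\ \kappa t\le r\le\sigma t\}$, up to its two sides.

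In the sector, write $\varrho:=\langle\rho\rangle$, $\upsilon:=\langle u\rangle$, $\bar\rho:=1/\bar v$, $\bar\cs:=\cs(\bar v)$, $A:=r^k\bar\rho$ and $\bar D:=\pa_t+\bar u\pa_r$. The linearized velocity equation is $\upsilon_t+(\bar u\upsilon+\bar\cs^2\varrho/\bar\rho)_r=0$. So there is a potential $\Psi$, unique up to a constant, with $\Psi_r=\upsilon$ and $\bar D\Psi=-\bar\cs^2\varrho/\bar\rho$. Put $M:=\int_{\kappa t}^r\varrho\,x^kdx$. Then
\begin{equation}\label{eq:MPsi}
\bar DM+A\Psi_r=0,\qquad \bar D\Psi+\frac{\bar\cs^2}{A}M_r=0,\qquad M(t,\kappa t)=0 .
\end{equation}
At $r=\sigma t$, the coefficients of $\delta_\sigma$ in \eqref{eq:limit} give
\[
\begin{aligned}
&\sigma\varrho-(u_-\varrho+\rho_-\upsilon)+[\rho]\dot X_*+\frac{k\rho_-u_-}{\sigma t}X_*=0,\\
&\sigma(u_-\varrho+\rho_-\upsilon)-\big(u_-^2\varrho+2\rho_-u_-\upsilon+\bar\cs^2\varrho\big)+\rho_-u_-\dot X_*+\frac{k\rho_-u_-^2}{\sigma t}X_*=0,
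\end{aligned}
\]
where $\rho_-:=1/v_-$. Since $\rho_-u_-=\sigma[\rho]$, the first relation says that $M(t,\sigma t)+(\sigma t)^k[\rho]X_*$ is constant. By \eqref{eq:limitbound} it is $O(t^k)$, so it is zero. The second relation minus $u_-$ times the first reads
\[
\rho_-\frac{d}{dt}\Psi(t,\sigma t)+\rho_+u_-\dot X_*=0 .
\]
We normalize $\Psi$ by $\rho_-\Psi(t,\sigma t)=-\rho_+u_-X_*$. Since $\rho_+u_-=(\sigma-u_-)[\rho]$, we arrive at
\begin{equation}\label{eq:shockbc}
M=-r^k[\rho]X_*,\qquad A\Psi=(\sigma-u_-)M\qquad\text{at } r=\sigma t .
\end{equation}

Let $\mathfrak e:=\frac12(M^2/A+A\Psi^2/\bar\cs^2)$. From \eqref{eq:MPsi} and $\bar DA=-A\bar u_r$,
\[
\mathfrak e_t+(\bar u\,\mathfrak e+M\Psi)_r=\bar u_r\frac{M^2}{A}-\frac{A\Psi^2}{\bar\cs^2}\,\bar D\log\bar\cs\le0,
\]
because $\bar u_r<0$ and $\bar D\bar v\le0$ in Taylor's flow. Using \eqref{eq:shockbc} and \eqref{eq:Lax}, we get
\[
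\frac{d}{dt}\int_{\kappa t}^{\sigma t}\mathfrak e\,dr\le-\frac{(\sigma-u_-)M^2}{2A}\Big(1-\frac{(\sigma-u_-)^2}{\cs(v_-)^2}\Big)\Big|_{r=\sigma t}\le0 .
\]
By \eqref{eq:limitbound}, $|M|\le Ct^k$ and $|\Psi|\le C$ in the sector. So the integral is $O(t^n)$ and tends to zero as $t\to0$. Hence $\mathfrak e\equiv0$, and $Z=0$, $X_*=0$.

\smallskip
\noindent\textbf{Step 4: conclusion.}
By Step 3, the limit in Step 1 is the same for all subsequences and for all solutions covered by Theorem \ref{thm:main}(ii). Therefore $X(\ell)=X_\ell(1)$ converges to a number $X_\infty$ that depends only on $n,P,v_+,\sigma$. Since $\|\cU_X-\cU_{X_\infty}\|_{H^1}\le C|X-X_\infty|$, this proves \eqref{eq:main3}.

Finally, suppose that $\|U-\cU_{X(t)}\|_{L^2}=o(t^{-1/2})$. Then the limit $Z$ in Step 1 vanishes, and \eqref{eq:limit} forces $\Sigma_2=0$ in the open sector. This means that $\bar u'+k\bar u/\xi$ is constant. But by \eqref{eq:Taylor} this function equals $-\bar s\bar v'$, which is zero at $\xi=\kappa$ and negative at $\xi=\sigma$. The contradiction shows that the rate is optimal. \qed

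\end{document}
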